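\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\lcf}{\operatorname{lcf}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\set}[2]{\left\{#1\,\middle|\,#2\right\}}
\newcommand{\sequence}[2]{\left\langle#1\,\middle|\,#2\right\rangle}

\begin{document}

\title{Flexible ultrafilters have large lower cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that the flexibility of an ultrafilter bounds its lower
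cofinality from below: if $D$ is countably incomplete and $\lambda$-flexible
(equivalently, $\lambda$-OK) and $\theta=\lcf(\aleph_0,D)$, then
$\lambda\leq 2^{<\theta}$ and $\lambda<2^{\theta}$. In particular, every
flexible regular ultrafilter on a singular strong limit cardinal $\lambda$
has $\lcf(\aleph_0,D)>\lambda$. At these cardinals, this gives a positive
answer to a question left open by Malliaris and Shelah.

We also show that the corresponding statement for limit ultrapowers is false.
\end{abstract}

\maketitle

\section{Introduction}

Keisler's order \cite{Kei67} compares first-order theories by asking which
regular ultrafilters saturate their ultrapowers. Several dividing lines
among theories are known to impose combinatorial conditions on such an
ultrafilter $D$ on $\lambda$. Two of these conditions concern the smallest
nonstandard integers of $\omega^{\lambda}/D$. The first involves the
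\emph{lower cofinality} $\lcf(\aleph_0,D)$, the coinitiality of the set of
nonstandard integers. Shelah proved that if $D$ saturates an unstable theory,
then $\lcf(\aleph_0,D)>\lambda$ \cite[VI.4.8]{She90}. The second is
\emph{flexibility}, which asks for a regularizing family below every
nonstandard integer. Malliaris introduced it and proved that it is needed to
saturate any non-low theory \cite{Mal12}. It coincides with the property of
being OK, studied by Kunen \cite{Kun80} and Dow \cite{Dow85}. This paper is
about the relation between the two conditions.

Malliaris and Shelah compared these and other weakenings of goodness in
\cite{MS15,MS14}; the implications are collected in
\cite[Theorem 4.2]{MS15}. They showed that a flexible regular ultrafilter on
$\lambda$ gives every infinite pseudofinite set size $2^{\lambda}$, and
therefore saturates all countable stable theories \cite{MS14}. From a
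measurable cardinal, they built flexible ultrafilters with
$\lcf(\aleph_0,D)>\lambda$ that do not saturate the random graph
\cite[Theorem 6.4]{MS15}. They left open whether flexibility implies
$\lcf(\aleph_0,D)>\lambda$.

The earlier results do not give a lower bound on $\lcf(\aleph_0,D)$. Large
pseudofinite sets are compatible with small lower cofinality, by Shelah's
construction in \cite[VI.3.12]{She90}. It is shown in \cite{MS14} that
constructions from independent families of functions with small range, which
are the usual way to make the lower cofinality small, do not produce flexible
ultrafilters. But that is an obstruction to one method. Moreover, the
definition of flexibility treats the nonstandard integers one at a time, and
it is not apparent how it could supply a common lower bound for uncountably
many of them. For limit ultrapowers it does not
(Proposition \ref{prop:limit}).

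We show that for ultrapowers it does.

\begin{thm}\label{thm:main}
Suppose $D$ is a countably incomplete ultrafilter, $\lambda$ is an infinite
cardinal, and $D$ is $\lambda$-flexible. Let $\theta=\lcf(\aleph_0,D)$. Then
\[
\lambda\leq 2^{<\theta}\qquad\text{and}\qquad\lambda<2^{\theta}.
\]
\end{thm}

For example, a $(2^{\aleph_0})^{+}$-flexible ultrafilter cannot have lower
cofinality $\aleph_1$. If $2^{<\lambda}=\lambda$, and so for every $\lambda$
under GCH, a flexible regular ultrafilter on $\lambda$ has
$\lcf(\aleph_0,D)\geq\lambda$. At singular strong limit cardinals we obtain the
full implication, and flexibility turns out to be equivalent to a uniform
version of itself.

\begin{thm}\label{thm:singular}
Suppose $\lambda$ is a singular strong limit cardinal and $D$ is a countably
incomplete ultrafilter on a set $I$. The following are equivalent:
\begin{enumerate}
\item $D$ is $\lambda$-flexible.
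\item $D$ is $\mu$-flexible for every infinite $\mu<\lambda$.
\item $D$ is $\lambda$-flexible and $\lcf(\aleph_0,D)>\lambda$.
\item For every family $\sequence{f_\alpha}{\alpha<\lambda}$ of nonstandard
functions, there is a single $D$-cover $z$ of $\lambda$ such that
$|z|\leq_D f_\alpha$ for all $\alpha<\lambda$.
\end{enumerate}
\end{thm}

Here a $D$-cover is a regularizing family viewed as a pseudofinite set; see
Definition \ref{def:cover}. The substance of Theorem \ref{thm:singular} is
that (1) implies (3).

\begin{rem}
Our answer to the question of Malliaris and Shelah is complete only at
singular strong limit cardinals. For other $\lambda$ we prove the bound of
Theorem \ref{thm:main} and no more. In particular, for regular $\lambda$ the
theorem does not exclude $\lcf(\aleph_0,D)=\lambda$.
\end{rem}

The proof uses a graph whose edges are labelled by ordinals below $\theta$, in
such a way that any set of edges with distinct labels is a forest. On a
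forest, every system of parity equations has a solution. Flexibility lets us
arrange a large stock of such equations into forests, separately at each
index, with the equations of label $\alpha$ placed below the $\alpha$th member
of a coinitial sequence of nonstandard integers. Solving them attaches a
nonstandard integer to each vertex, and a pigeonhole argument shows that one
of these integers lies below the entire sequence.

Section \ref{sec:prelim} contains the definitions. In Section \ref{sec:proof}
we construct the graphs, prove both theorems, and give an application to the
realization of types. Section \ref{sec:limit} treats limit ultrapowers.

\section{Preliminaries}\label{sec:prelim}

\subsection{Flexibility and lower cofinality}

Throughout, $D$ is a countably incomplete ultrafilter on a set $I$. It need
not be regular, and there is no restriction on $|I|$. For $f,g:I\to\omega$, we
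write $f\leq_D g$ if $\set{i\in I}{f(i)\leq g(i)}\in D$. We call $f$
\emph{nonstandard} if $\set{i\in I}{f(i)>k}\in D$ for every $k<\omega$. Such
functions exist because $D$ is countably incomplete.

\begin{defn}
The \emph{lower cofinality} $\lcf(\aleph_0,D)$ is the least size of a set $C$
of nonstandard functions such that, for every nonstandard $g$, some $f\in C$
satisfies $f\leq_D g$.
\end{defn}

The following is standard.

\begin{fact}\label{fact:lcf}
The cardinal $\theta=\lcf(\aleph_0,D)$ is regular and uncountable. There is a
sequence $\sequence{f_\alpha}{\alpha<\theta}$ of nonstandard functions such
that $f_\beta\leq_D f_\alpha$ whenever $\alpha<\beta$, and every nonstandard
function is $\geq_D$ some $f_\alpha$. Any family of fewer than $\theta$
nonstandard functions has a nonstandard $\leq_D$-lower bound.
\end{fact}

\begin{proof}
Modulo $D$, the nonstandard functions form a linear order with no least
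element, and $\theta$ is its coinitiality. This gives everything except
$\theta>\aleph_0$. Given nonstandard functions $g_n$ for $n<\omega$, let $h(i)$
be the largest $k$ such that $g_n(i)\geq k$ for all $n\leq k$. Then $h$ is
nonstandard and $h\leq_D g_n$ for every $n$. So the $g_n$ are not coinitial.
\end{proof}

\begin{defn}\cite{Mal12}
We say $D$ is \emph{$\lambda$-flexible} if for every nonstandard $f$ there are
sets $X_\xi\in D$, for $\xi<\lambda$, such that
\[
\left|\set{\xi<\lambda}{i\in X_\xi}\right|\leq f(i)
\quad\text{for all }i\in I.
\]
A regular ultrafilter on $\lambda$ is \emph{flexible} if it is
$\lambda$-flexible.
\end{defn}

The equivalence of $\lambda$-flexible and $\lambda$-OK is proved in
\cite{MS15}; we will not use it. It will be convenient to describe flexibility
in terms of finite sets.

\begin{defn}\label{def:cover}
A \emph{$D$-cover} of a set $\Lambda$ is a function
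$z:I\to[\Lambda]^{<\omega}$ such that $\set{i\in I}{a\in z(i)}\in D$ for every
$a\in\Lambda$. We write $|z|$ for the function $i\mapsto|z(i)|$.
\end{defn}

\begin{rem}\label{rem:cover}
Putting $z(i)=\set{\xi}{i\in X_\xi}$, we see that $D$ is $\lambda$-flexible if
and only if, for every nonstandard $f$ and every set $\Lambda$ of size at most
$\lambda$, there is a $D$-cover $z$ of $\Lambda$ with $|z(i)|\leq f(i)$ for all
$i$. It suffices to have $|z|\leq_D f$, since $z$ may be redefined to be empty
on a set outside $D$. If $z$ is a $D$-cover of an infinite set, then $|z|$ is
nonstandard.
\end{rem}

\subsection{Labelled graphs}

Graphs are simple and may be infinite. Cycles are finite and have length at
least three. A \emph{forest} is a set of edges containing no cycle. We write
$\Ftwo$ for the field with two elements.

\begin{defn}
Let $\theta$ be an infinite cardinal. A \emph{$\theta$-labelled graph} is a
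graph $(V,E)$ together with a function $\ell:E\to\theta$.
\begin{enumerate}
\item It is \emph{rainbow-free} if every cycle has two edges with the same
label.
\item It is \emph{unbounded} if for every $c:V\to\theta$ there is an edge
$e=\{u,v\}$ with $c(u)\leq\ell(e)$ and $c(v)\leq\ell(e)$.
\end{enumerate}
\end{defn}

Thus in a rainbow-free graph, any set of edges on which $\ell$ is injective is
a forest.

\begin{lem}\label{lem:forest}
Suppose $(V,E)$ is a graph, $F\subseteq E$ is a forest, and
$\varepsilon:F\to\Ftwo$. Then there is $\chi:V\to\Ftwo$ such that
$\chi(u)+\chi(v)=\varepsilon(\{u,v\})$ for every $\{u,v\}\in F$.
\end{lem}

\begin{proof}
Choose a root in each connected component of $(V,F)$. Let $\chi(v)$ be the sum
of $\varepsilon$ along the unique path from $v$ to the root of its component.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:singular}}
\label{sec:proof}

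\subsection{Two constructions of labelled graphs}

Both constructions use classical objects. The first is the colouring of pairs
of binary sequences by their first difference.

\begin{lem}\label{lem:delta}
Suppose $\theta$ is an infinite cardinal and $2^{<\theta}<2^{\theta}$. Then
there is a rainbow-free unbounded $\theta$-labelled graph with
$(2^{<\theta})^{+}$ edges.
\end{lem}

\begin{proof}
Choose $V\subseteq{}^{\theta}2$ of size $(2^{<\theta})^{+}$ and let $E=[V]^2$.
Let $\ell(\{u,v\})$ be the least $\alpha$ with $u(\alpha)\neq v(\alpha)$.

Given a cycle, let $\alpha$ be the least label on it. An edge $\{u,v\}$ of the
cycle has label $\alpha$ if and only if $u(\alpha)\neq v(\alpha)$. Going once
around the cycle, the value at $\alpha$ changes an even number of times. So at
least two edges have label $\alpha$, and the graph is rainbow-free.

Given $c:V\to\theta$, the map $v\mapsto v\restriction c(v)$ takes at most
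$2^{<\theta}$ values. Hence it takes the same value at two distinct vertices
$u$ and $v$. Then $c(u)=c(v)\leq\ell(\{u,v\})$, so the graph is unbounded.
\end{proof}

The second is the comparability graph of a tree of transfinite sequences. The
recursion in the last paragraph of the proof is the familiar argument, going
back to Kurepa, that such trees are not special; see \cite{Tod81}, and see
\cite{Sou15} for uncountably chromatic graphs built on related trees.

\begin{lem}\label{lem:tree}
For every infinite cardinal $\theta$, there is a rainbow-free unbounded
$\theta$-labelled graph with at most $2^{\theta}$ edges.
\end{lem}

\begin{proof}
Let $V$ be the set of all sequences of elements of $\theta$ of length less
than $\theta^{+}$, so that $|V|=2^{\theta}$. Join $s$ and $t$ whenever $s$ is a
proper initial segment of $t$, and give this edge the label $t(\len s)$.

Consider a cycle, and let $s$ be a vertex on it of least length, say $\delta$.
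Let $t$ and $t'$ be the two neighbours of $s$ on the cycle. Both properly
extend $s$. Put $r=t\restriction(\delta+1)$. We claim that every vertex of the
cycle other than $s$ extends $r$. These vertices form a path starting at $t$,
so it suffices to consider adjacent vertices $x,y$ of this path with
$r\subseteq x$ and to show that $r\subseteq y$. This is clear if
$x\subseteq y$. If $y\subseteq x$, then $\len y\geq\delta$ and
$y\neq s=x\restriction\delta$. So $\len y>\delta$, and again $r\subseteq y$.
This proves the claim. In particular $t'(\delta)=t(\delta)$, so the edges
$\{s,t\}$ and $\{s,t'\}$ have the same label. Thus the graph is rainbow-free.

Given $c:V\to\theta$, define $b:\theta^{+}\to\theta$ recursively by
$b(\xi)=c(b\restriction\xi)$. There are $\xi<\eta<\theta^{+}$ with
$b(\xi)=b(\eta)$. The edge joining $b\restriction\xi$ to $b\restriction\eta$
has label $b(\xi)$, which equals both $c(b\restriction\xi)$ and
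$c(b\restriction\eta)$. So the graph is unbounded.
\end{proof}

\subsection{The main lemma}

\begin{lem}\label{lem:main}
Let $\theta=\lcf(\aleph_0,D)$, and suppose $(V,E,\ell)$ is a rainbow-free
unbounded $\theta$-labelled graph. If $\lambda\geq|E|+2^{\aleph_0}$, then $D$
is not $\lambda$-flexible.
\end{lem}

\begin{proof}
Assume for a contradiction that $D$ is $\lambda$-flexible. Fix a sequence
$\sequence{f_\alpha}{\alpha<\theta}$ as in Fact \ref{fact:lcf}. For
$\alpha<\theta$, let
\[
\Lambda_\alpha=\set{(e,w)}{e\in E,\ \ell(e)=\alpha,\ w\in{}^{\omega}\Ftwo}.
\]
Since $|\Lambda_\alpha|\leq\lambda$, Remark \ref{rem:cover} gives a $D$-cover
$z_\alpha$ of $\Lambda_\alpha$ with $|z_\alpha(i)|\leq f_\alpha(i)$ for all
$i\in I$. For each $\alpha$ and $i$, fix an enumeration
\[
z_\alpha(i)=\set{(e_{\alpha,i,j},w_{\alpha,i,j})}{j<|z_\alpha(i)|}.
\]

Fix $i\in I$ and $j<\omega$, and consider the edges $e_{\alpha,i,j}$, where
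$\alpha$ ranges over the ordinals with $j<|z_\alpha(i)|$. As
$\ell(e_{\alpha,i,j})=\alpha$, these edges are distinct and have distinct
labels. Since the graph is rainbow-free, they form a forest. By
Lemma \ref{lem:forest}, we may choose $\chi_{i,j}:V\to\Ftwo$ so that
\begin{equation}\label{eq:parity}
\chi_{i,j}(u)+\chi_{i,j}(v)=w_{\alpha,i,j}(j)+1
\quad\text{whenever }j<|z_\alpha(i)|\text{ and }e_{\alpha,i,j}=\{u,v\}.
\end{equation}

Now fix $v\in V$. Since $D$ is an ultrafilter, for each $j<\omega$ there is a
unique $s_v(j)\in\Ftwo$ with
\[
\set{i\in I}{\chi_{i,j}(v)=s_v(j)}\in D.
\]
This defines $s_v\in{}^{\omega}\Ftwo$. Let $m_v(i)$ be the least $j<f_0(i)$
with $\chi_{i,j}(v)\neq s_v(j)$, or $f_0(i)$ if there is no such $j$. Then
\begin{equation}\label{eq:agree}
\chi_{i,j}(v)=s_v(j)\quad\text{for all }j<m_v(i).
\end{equation}

\begin{claim*}
Each $m_v$ is nonstandard.
\end{claim*}

\begin{proof}[Proof of claim]
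Let $k<\omega$. The set of $i$ such that $f_0(i)>k$ and
$\chi_{i,j}(v)=s_v(j)$ for all $j\leq k$ is an intersection of finitely many
members of $D$. For every such $i$, we have $m_v(i)>k$.
\end{proof}

By the claim, for each $v\in V$ we can choose $c(v)<\theta$ with
$f_{c(v)}\leq_D m_v$. Since the graph is unbounded, there is an edge
$e=\{u,v\}$ whose label $\alpha=\ell(e)$ is at least $c(u)$ and at least
$c(v)$. The sequence $\sequence{f_\beta}{\beta<\theta}$ is
$\leq_D$-decreasing, so
\[
f_\alpha\leq_D m_u\qquad\text{and}\qquad f_\alpha\leq_D m_v.
\]
Put $w=s_u+s_v$. Then $(e,w)\in\Lambda_\alpha$, and $z_\alpha$ is a $D$-cover
of $\Lambda_\alpha$. Hence there is an index $i\in I$ at which
\[
(e,w)\in z_\alpha(i),\qquad f_\alpha(i)\leq m_u(i),\qquad
f_\alpha(i)\leq m_v(i).
\]
Let $j<|z_\alpha(i)|$ be such that $(e,w)=(e_{\alpha,i,j},w_{\alpha,i,j})$.
Then $j<f_\alpha(i)$, so $j$ is smaller than both $m_u(i)$ and $m_v(i)$. By
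\eqref{eq:agree},
\[
\chi_{i,j}(u)+\chi_{i,j}(v)=s_u(j)+s_v(j)=w(j).
\]
By \eqref{eq:parity}, the same sum is $w(j)+1$. This is a contradiction.
\end{proof}

\subsection{The two theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Fact \ref{fact:lcf}, $\theta$ is uncountable, so
$2^{\aleph_0}\leq2^{<\theta}\leq2^{\theta}$. If $\lambda\geq2^{\theta}$, then
Lemma \ref{lem:main}, applied to the graph of Lemma \ref{lem:tree}, shows that
$D$ is not $\lambda$-flexible. Therefore $\lambda<2^{\theta}$.

Suppose next that $\lambda>2^{<\theta}$. By what we have just shown,
$2^{<\theta}<2^{\theta}$. So Lemma \ref{lem:delta} provides a rainbow-free
unbounded $\theta$-labelled graph with $(2^{<\theta})^{+}\leq\lambda$ edges.
Again Lemma \ref{lem:main} shows that $D$ is not $\lambda$-flexible. Therefore
$\lambda\leq2^{<\theta}$.
\end{proof}

\begin{cor}\label{cor:bounds}
Suppose $D$ is $\lambda$-flexible and $\mu$ is an infinite cardinal.
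\begin{enumerate}
\item If $2^{\mu}\leq\lambda$ or $2^{<\mu}<\lambda$, then
$\lcf(\aleph_0,D)>\mu$.
\item If $2^{<\lambda}=\lambda$, then $\lcf(\aleph_0,D)\geq\lambda$.
\item If $\lambda$ is a singular strong limit cardinal, then
$\lcf(\aleph_0,D)>\lambda$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\theta=\lcf(\aleph_0,D)$. If $\theta\leq\mu$, then Theorem \ref{thm:main}
gives $\lambda<2^{\mu}$ and $\lambda\leq2^{<\mu}$, which proves (1). If
$2^{<\lambda}=\lambda$, then (1) applies to every infinite $\mu<\lambda$, which
proves (2). Finally, (3) follows from (2), because $\theta$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
(1)$\implies$(2) is immediate.

(2)$\implies$(1). Let $\kappa=\cf\lambda$, and let
$\sequence{\mu_\xi}{\xi<\kappa}$ be a sequence of infinite cardinals below
$\lambda$ with supremum $\lambda$. Given a nonstandard $f$, the function
$g(i)=\lfloor\sqrt{f(i)}\rfloor$ is also nonstandard. Since $\kappa<\lambda$,
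there is a $D$-cover $y$ of $\kappa$ with $|y(i)|\leq g(i)$ for all $i$. For
each $\xi<\kappa$, there is a $D$-cover $z_\xi$ of $\mu_\xi$ with
$|z_\xi(i)|\leq g(i)$ for all $i$. Then
\[
z(i)=\bigcup_{\xi\in y(i)}z_\xi(i)
\]
defines a $D$-cover of $\lambda$, and $|z(i)|\leq g(i)^2\leq f(i)$.

(1)$\implies$(3) is Corollary \ref{cor:bounds}(3).

(3)$\implies$(4). By Fact \ref{fact:lcf}, the $f_\alpha$ have a nonstandard
lower bound. Apply flexibility to it.

(4)$\implies$(1). Apply (4) to a constant family and use
Remark \ref{rem:cover}.
\end{proof}

\subsection{An application to the realization of types}

A lower bound on $\lcf(\aleph_0,D)$ translates, by the usual overspill
argument, into the realization of limit types of countable sequences. So
flexibility alone guarantees some saturation over uncountable sets, in every
theory.

\begin{prop}\label{prop:types}
Suppose $D$ is $\lambda$-flexible and $\mu$ is an infinite cardinal. Assume
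that $2^{\mu}\leq\lambda$, or that $2^{<\mu}<\lambda$, or that $\mu=\lambda$ is
a singular strong limit cardinal. Let $M$ be any structure, let $N=M^{I}/D$,
and let $\sequence{a_k}{k<\omega}$ be a sequence in $N$. Suppose $p(x)$ is a set
of at most $\mu$ formulas over $N$, each satisfied by all but finitely many of
the $a_k$. Then $p$ is realized in $N$.
\end{prop}

\begin{proof}
Fix representatives for the elements of $N$, and fix a nonstandard function
$g$. Given $\varphi=\varphi(x;b)\in p$, choose $k_\varphi$ such that
$N\models\varphi(a_k;b)$ for all $k\geq k_\varphi$. Let $f_\varphi(i)$ be the
largest $n\leq g(i)$ such that
\[
M\models\varphi(a_k(i);b(i))\quad\text{for all }k\text{ with }
k_\varphi\leq k<n.
\]
By \L{}o\'s's theorem, $f_\varphi$ is nonstandard. Corollary \ref{cor:bounds}
gives $\lcf(\aleph_0,D)>\mu$. So there is a nonstandard $m$ with
$m+1\leq_D f_\varphi$ for all $\varphi\in p$. For each $\varphi\in p$, the set
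of $i$ with $k_\varphi\leq m(i)<f_\varphi(i)$ belongs to $D$. Hence the class of
the function $i\mapsto a_{m(i)}(i)$ realizes $p$.
\end{proof}

\begin{cor}
Under the assumptions of Proposition \ref{prop:types}, suppose that $M$ is a
linear order, $a_0<a_1<\cdots$ in $N$, and $B\subseteq N$ is a set of at most
$\mu$ elements, each above all the $a_k$. Then some element of $N$ lies above
all the $a_k$ and below all the members of $B$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:types} to
$\set{a_k<x}{k<\omega}\cup\set{x<b}{b\in B}$.
\end{proof}

\subsection{Open questions}

\begin{question}
Is cardinal arithmetic needed in Theorem \ref{thm:main}? For instance, is it
consistent that some $\aleph_2$-flexible ultrafilter has lower cofinality
$\aleph_1$?
\end{question}

By Theorem \ref{thm:main}, such an ultrafilter requires
$2^{\aleph_0}\geq\aleph_2$ and $2^{\aleph_1}\geq\aleph_3$.

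\begin{question}
Is there a cardinal $\lambda$ such that every countably incomplete
$\lambda$-flexible ultrafilter is $\aleph_2$-good?
\end{question}

One cannot replace $\aleph_2$ here by arbitrary cardinals if there is a
measurable cardinal $\kappa$: in that case every $\lambda>\kappa$ carries a
flexible regular ultrafilter that is not $\kappa^{++}$-good \cite{MS14}.

\section{Limit ultrapowers}\label{sec:limit}

Flexibility and lower cofinality make sense for elementary extensions that are
not ultrapowers. Let $\mathfrak{A}_\lambda$ be the structure with sorts
$\omega$, $\lambda$ and $[\lambda]^{<\omega}$, equipped with the order on
$\omega$, the membership relation between the last two sorts, and the
cardinality function.

\begin{defn}
An elementary extension $N$ of $\mathfrak{A}_\lambda$ is \emph{flexible} if,
for every nonstandard integer $n$ of $N$, there is an element $z$ of the third
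sort such that $N\models|z|\leq n$ and $N\models\xi\in z$ for all
$\xi<\lambda$.
\end{defn}

By Remark \ref{rem:cover}, $D$ is $\lambda$-flexible exactly when
$\mathfrak{A}_\lambda^{I}/D$ is flexible. The next observation shows that
Theorem \ref{thm:main} does not extend to unions of chains of ultrapowers.

\begin{prop}\label{prop:limit}
For every infinite $\lambda$ and every regular uncountable $\theta$, there is
a flexible limit ultrapower of $\mathfrak{A}_\lambda$ whose nonstandard
integers have coinitiality $\theta$.
\end{prop}

\begin{proof}
Let $U$ be a regular ultrafilter on $\lambda$ and let $z$ be a $U$-cover of
$\lambda$. Define an elementary chain by $N_0=\mathfrak{A}_\lambda$ and
$N_{\alpha+1}=N_\alpha^{\lambda}/U$, taking unions at limit stages and
identifying each model with its diagonal image. Let $N=N_\theta$.

The values of $z$ lie in $\mathfrak{A}_\lambda\subseteq N_\alpha$, so $z$
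represents an element $z_\alpha$ of $N_{\alpha+1}$. This element contains every
$\xi<\lambda$, and in particular $|z_\alpha|$ is nonstandard. As every
$|z(i)|$ is a standard integer, $|z_\alpha|$ is smaller than every nonstandard
integer of $N_\alpha$. Thus $\sequence{|z_\alpha|}{\alpha<\theta}$ is strictly
decreasing and coinitial in the nonstandard integers of $N$, and the elements
$z_\alpha$ witness that $N$ is flexible.
\end{proof}

The step of Lemma \ref{lem:main} that is unavailable in this model is the
choice of the functions $\chi_{i,j}$. It uses all $\theta$ of the covers
$z_\alpha$ at a single index $i$, whereas each element of $N_\theta$ already
belongs to some $N_\alpha$ with $\alpha<\theta$.

\end{document}
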